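\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}
\newcommand{\sH}{\mathsf H}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{BigThm}{Theorem}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\swapnumbers
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
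\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsubsection}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Local models for basic loci of spinor groups]{Local models for the basic locus of Rapoport-Zink spaces for spinor groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible components of a basic Rapoport-Zink space for a spinor similitude group are described by Deligne-Lusztig varieties. We determine how they meet. For odd $p$ and every parahoric level, the formal scheme together with its reduced subscheme is locally isomorphic to the local model together with an explicit finite union of Schubert varieties. For the stabilizer of a vertex lattice we deduce exactly when the reduced scheme is a local complete intersection, Gorenstein, or Cohen-Macaulay. For a self-dual lattice we also give a global construction of its structure sheaf, valid whenever the scheme is Cohen-Macaulay.
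\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the reduced scheme $\RZ^\red$ underlying the basic Rapoport-Zink space of a spinor similitude group. At hyperspecial level, Howard and Pappas \cite[Theorems C and D]{HP} identified its irreducible components with Deligne-Lusztig varieties, and computed their set-theoretic intersections. Oki \cite{Oki} and He-Zhou \cite{HZ} extended this to stabilizers of vertex lattices. G\"ortz, He and Nie \cite{GHN} gave a stratification at all parahoric levels, up to perfection.

These results do not determine the scheme $\RZ^\red$, because they do not give its local rings at the points where components meet. We compute all these local rings, as quotients of the local rings of the formal scheme, for every quadratic space and every parahoric level. We first state this result, and then its consequences for the singularities and for the global structure of $\RZ^\red$.

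\subsection{A local model for the basic locus}

\subsubsection{}
Let $p$ be an odd prime, $k=\bar\F_p$, $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$. Let $(V,Q)$ be a nondegenerate quadratic space over $\Q_p$ of dimension $n\ge3$. A \emph{vertex lattice} is a lattice with $pL^\vee\subset L\subset L^\vee$. This is the convention of \cite{HZ}, and is dual to that of \cite{HP}. The \emph{type} of $L$ is $\dim L^\vee/L$. The lattice is \emph{self-dual} if its type is $0$, and \emph{modular} if its type is $n$. Two vertex lattices are \emph{incident} if one contains the other. A \emph{chain} is a nonempty set of pairwise incident vertex lattices.

Let $G=\GSpin(V)$, with spinor similitude $\eta$. A chain $\cL$ in $V$ defines a parahoric group scheme $\cG$ with
\[
\cG(W)=\{g\in G(K): \eta(g)\in W^\times,\ gL_W=L_W\text{ for all }L\in\cL\},
\]
and every parahoric group scheme of $G$ arises in this way. Let $\mu$ be a cocharacter with weights $(1,0,\dots,0,-1)$ on $V$ and with $\eta\circ\mu=\mathrm{id}$. Let $b\in G(K)$ be basic with $\ord\eta(b)=1$.

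We write $\RZ$ for the Rapoport-Zink formal scheme over $W$ attached to these data by Pappas and Rapoport \cite{PR1}. When $\cL$ is a single lattice, it is the formal scheme studied in \cite{HP,HZ}; compare \cite{PR2}. We write $\sM$ for the local model over $W$. Its generic fiber is the quadric of isotropic lines in $V_K$. Each point $z\in\sM(k)$ is a coset $g\cG(W)$, and so defines a chain $\cL_z=g\cL$ in $V_K$.

\subsubsection{}\label{sss:B}
The basic locus is governed by a twist of the rational structure of $V$. Let $L_{\min}$ and $L_{\max}$ be the extreme members of $\cL$. Let $r^-$ be the reflection in a vector $v\in L_{\min}$ with $\ord Q(v)=0$, or the identity if $L_{\min}$ is modular. Let $r^+$ be the reflection in a vector $v\in pL_{\max}^\vee$ with $\ord Q(v)=1$, or the identity if $L_{\max}$ is self-dual. Then
\[
\varphi=r^-r^+\sigma
\]
is a $\sigma$-linear isometry of $V_K$ preserving every member of $\cL$.

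For a vertex lattice $\Lambda\subset V_K$ incident with (every member of) $\cL$, let $\sB_\Lambda\subset\sM_k$ be the closed set of points $z$ such that $\Lambda$ is also incident with $\cL_z$. It is a union of Schubert varieties for the parahoric subgroup of $\cL\cup\{\Lambda\}$. Define the reduced scheme
\[
\sB=\sB(\varphi)=\bigcup_{\varphi\Lambda=\Lambda}\sB_\Lambda .
\]
The union is finite. In general $\sB$ is not stable under $\cG$.

\begin{BigThm}\label{thm:A}
Let $\cL$ be any chain. For every $y\in\RZ(k)$ there are a point $z\in\sB(k)$ and an isomorphism of $W$-algebras
\[
\widehat\co_{\RZ,y}\cong\widehat\co_{\sM,z}
\quad\text{which induces}\quad
\widehat\co_{\RZ^\red,y}\cong\widehat\co_{\sB,z}.
\]
Every point of $\sB(k)$ arises in this way.
\end{BigThm}

By Artin approximation \cite{Ar}, the schemes $\RZ^\red$ and $\sB$ are \'etale locally isomorphic.

\subsubsection{}\label{sss:examples}
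Suppose that $\cL=\{L\}$, with $L$ of type $h$. For a quadratic space $U$ over $\F_p$, let
\[
\sC(U)=\bigcup_N N_k\subset U_k
\]
be the reduced union of the totally isotropic $\F_p$-subspaces $N\subset U$. Let $U_-$ and $U_+$ be the spaces of $\varphi$-fixed vectors in $L_W/pL_W^\vee$ and $L_W^\vee/L_W$, with the forms $Q$ and $pQ$.

If $L$ is self-dual, then $\sM$ is a smooth quadric and $\sB=\PP\sC(U_-)$ is the union of the rational linear subspaces on its special fiber. If $0<h<n$, every singularity of $\sB$ occurs on the cone of rank one tensors
\begin{equation}\label{eq:segre}
\{x\otimes x' : x\in\sC(U_-)\text{ or }x'\in\sC(U_+)\}\subset (U_-\otimes U_+)_k ,
\end{equation}
and the singularity at the vertex of this cone occurs on $\sB$. See \S\ref{sss:vertexB}.

\subsection{Singularities and gluing}

\subsubsection{}
Replacing $(L,Q)$ by $(L^\vee,pQ)$ does not change $\RZ$, so we may assume $h\le n/2$. We call a quadratic space \emph{hyperbolic} if it is a sum of hyperbolic planes.

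\begin{BigThm}\label{thm:B}
Let $\cL=\{L\}$, with $L$ of type $h\le n/2$.
\begin{enumerate}
\item If $h\le1$ and $L/pL^\vee$ is not hyperbolic, then $\RZ^\red$ is a local complete intersection.
\item Suppose $h\le 1$ and $L/pL^\vee$ is hyperbolic. Then $\RZ^\red$ is discrete if $n\le4$. It is Cohen-Macaulay but not Gorenstein if $n=5,6$. It fails Serre's condition $S_2$ if $n\ge7$.
\item If $h\ge2$, then $\RZ^\red$ is Cohen-Macaulay if and only if $n=4$ and the planes $L/pL^\vee$ and $L^\vee/L$ are isometric. In that case it is a local complete intersection.
\end{enumerate}
\end{BigThm}

The equations in case (i) are given in Proposition \ref{prop:C}. By uniformization \cite{HP,HZ}, the theorem also holds for the supersingular loci of the corresponding Shimura varieties. With \cite{MP} it shows, for instance, that the reduced supersingular locus in the moduli space of polarized K3 surfaces of degree prime to $p$ is a local complete intersection.

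\subsubsection{}\label{sss:gluing}
Now let $L$ be self-dual, and put $X=p^\Z\backslash\RZ^\red$ and $\Phi=b\sigma$. By \cite[\S6]{HP}, a point $y\in X(k)$ is a self-dual lattice $L_y\subset V_K$ with $(L_y+\Phi L_y)/L_y$ of length one. For a vertex lattice $\Lambda\subset V_K^\Phi$, let $S_\Lambda$ be the smooth variety of Lagrangians $\mathscr L\subset\Omega=\Lambda_W^\vee/\Lambda_W$ with $(\mathscr L+\Phi\mathscr L)/\mathscr L$ of rank one. It embeds in $X$ as the locus where $\Lambda\subset L_y$. The normalization of $X$ is
\[
\nu:\widetilde X=\bigsqcup_{\Lambda\text{ of maximal type}}S_\Lambda\to X .
\]

Fix $y$, put $M=\Phi L_y$, and let $\mathcal Q_y\subset\PP(M/pM)$ be the quadric, with its point $\ell_y=(pL_y+pM)/pM$. If $y\in S_\Lambda$, then $\Phi\mathscr L$ is constant over $\co_{S_\Lambda,y}/\mathfrak m_y^p$, being a Frobenius pullback. Multiplication by $p$ embeds $\Omega/\Phi\mathscr L_y=\Lambda_W^\vee/M$ in $M/pM$. The line $(\mathscr L+\Phi\mathscr L)/\Phi\mathscr L$ therefore defines a morphism
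\[
\rho_{\Lambda,y}:\Spec(\co_{S_\Lambda,y}/\mathfrak m_y^p)\to\mathcal Q_y .
\]
Let $\mathcal A\subset\nu_*\co_{\widetilde X}$ be the sheaf of tuples $(f_\Lambda)$ with the following property: for each $k$-point $y$ there is an $f\in\co_{\mathcal Q_y,\ell_y}$ such that $f_\Lambda\equiv\rho_{\Lambda,y}^*f \bmod \mathfrak m_y^p$ whenever $y\in S_\Lambda$. This sheaf is defined by linear algebra alone.

\begin{BigThm}\label{thm:C}
We have $\co_X\subset\mathcal A$, with equality outside a closed subset of codimension at least two. If $V$ is not hyperbolic, or if $n\le6$, then $\co_X=\mathcal A$.
\end{BigThm}

\subsection{Related work and further questions}

\subsubsection{}
That $\RZ$ and $\sM$ have the same completed local rings is known \cite{PR1}. The point of Theorem \ref{thm:A} is that the isomorphism can be chosen to straighten out the basic locus. At Iwahori level the basic locus is a union of Kottwitz-Rapoport strata \cite{GHN}, and the usual local model diagram already sees it. At other levels this fails in general.

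For self-dual $L$, the singularities of the finite height strata were studied by van der Geer-Katsura \cite{GK}, Ogus \cite{Og}, and Koskivirta-La Porta-Reppen \cite{KLR}. Jiang, Shankar and Yang \cite[Proposition 4.2.3]{JSY} give local equations for Newton strata, which for the supersingular stratum are those of Proposition \ref{prop:C}(i). Thus the case of a self-dual non-hyperbolic lattice of even rank, at a superspecial point, is essentially known. The same equations appear in invariant theory, in work of Quillen \cite{Qu} for $p=2$ and of Campbell-Shank-Wehlau \cite[Theorem 3.1]{CSW}. For unramified $\mathrm{GU}(1,n-1)$, Vollaard and Wedhorn \cite{VW} proved that the supersingular locus is a local complete intersection.

Our method is to write down a versal Frobenius, in the spirit of Faltings \cite{Fa}. To do so over a singular base we exhibit $\sM$, \'etale locally, as a hypersurface in a toric scheme, which has a lift of Frobenius. For a single vertex lattice this hypersurface is the chart found by Zachos \cite{Za}; see also \cite{PZ}.

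\subsubsection{}
We do not treat $p=2$. In the cases of Theorem \ref{thm:B}(ii) where $S_2$ fails, we do not compute the depth at every point or generators of the ideal, and Theorem \ref{thm:C} determines the structure sheaf only in codimension one.

\subsection{Organization and contents}
In \S\ref{s:prelim} we collect the results we quote, and prove a lemma on stable lattices. The toric charts are constructed in \S\ref{s:charts}, and Theorem \ref{thm:A} is proved in \S\ref{s:main}. Theorems \ref{thm:B} and \ref{thm:C} are proved in \S\ref{s:sing}.

\subsection{Notation and conventions}
We put $[x,y]=Q(x+y)-Q(x)-Q(y)$, and write $r_v$ for the reflection in $v$. The letter $\kappa$ denotes an algebraically closed extension of $k$, with Witt ring $W_\kappa$ and $K_\kappa=W_\kappa[1/p]$. Extensions of scalars are often omitted. Signs are normalized so that the shtukas below are contravariant Dieudonn\'e modules. Dualizing gives the conventions of \cite{PR1,SW}.

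\section{Lattice chains and Clifford algebras}\label{s:prelim}

\subsection{A Hodge embedding}

\subsubsection{}\label{sss:clifford}
Let $C(V)$ be the Clifford algebra, with canonical involution $*$. The Clifford group $\Gamma\subset C(V)^\times$ is the algebraic group generated by the anisotropic vectors. It acts on $V$, with $v$ acting as $r_v$, and its even part is $G$. For $g\in\Gamma$ the norm $gg^*$ is a scalar, so $g^*$ acts on $V$ as $g^{-1}$.

Let $H$ be a self-dual lattice over a discrete valuation ring in which $2$ is a unit. An element of the Clifford group with unit norm preserves $H$ if and only if it lies in $C(H)$. We identify $\bigwedge H$ with $C(H)$ by antisymmetrization. The Clifford and exterior products then agree on elements coming from orthogonal subspaces.

\subsubsection{}\label{sss:D}
Choose $d\ge|\cL|$ prime to $p$, and put $O=\Z_p[p^{1/2d}]$ and $\pi=p^{1/2}\in O$. Every vertex lattice $\Lambda$ gives a self-dual lattice
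\[
\widetilde\Lambda=\Lambda\otimes O+\pi\Lambda^\vee\otimes O,
\]
and $\Lambda=\widetilde\Lambda\cap V$. More generally, consider the points $x$ of the simplex spanned by $\cL$ in the building whose barycentric coordinates lie in $d^{-1}\Z$. Each gives a self-dual $O$-lattice $\widetilde L_x$. Set
\[
D=\bigoplus\nolimits_x C(\widetilde L_x),
\]
viewed as a $\Z_p$-module on which $\cG$ acts by left multiplication.

If $x$ is interior, $\cG_W$ is the scheme of fixed points of the tame group $\mu_{2d}$ on the Weil restriction of $\GSpin(\widetilde L_x)$. Indeed, this scheme is smooth \cite{Ed} and has the correct $W$-points. Hence $\cG\to\GL(D)$ is a closed immersion.

In a basis adapted to $\cL$, the lattice $C(\widetilde L_x)$ is defined by inequalities on valuations that are affine in $x$. So an element which lies in $C(\widetilde L)$ for every $L\in\cL$ preserves $D$.

\subsection{Local models and Rapoport-Zink spaces}

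\subsubsection{}\label{sss:M}
By \cite{AGLR,GL}, $\sM$ is a normal flat projective $W$-scheme with an action of $\cG$, and is functorial in $(\cG,\mu)$. The set $\sM(\kappa)\subset G(K_\kappa)/\cG(W_\kappa)$ is the admissible locus. This is the union of the closures of the orbits of the points $\mu'(p)$, for $\mu'$ in the Weyl orbit of $\mu$.

In particular $\sM_k$ has a unique closed orbit, and the set of admissible elements of $G(K_\kappa)$ is stable under $*$. If $g$ is admissible and $L\in\cL$, then $(L+gL)/L$ has length at most one, since this condition is closed and holds for $\mu'(p)$.

Functoriality gives a morphism from $\sM$ to the Grassmannian $\Gr(D)$ of direct summands of half rank. It sends an isotropic line $x$ to $xD$ on the generic fiber, and $g$ to $gD/pD$ on the special fiber. It is injective on geometric points. Thus $\sM$ is the normalization of the closure of the quadric in $\Gr(D)$.

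\subsubsection{}\label{sss:RZ}
By \cite[Theorems 2.5.4 and 2.5.5]{PR1}, $\RZ$ is normal, flat and locally formally of finite type over $W$. Its completed local rings are domains of dimension $n-1$. Its $v$-sheaf classifies $\cG$-shtukas with one leg bounded by $\sM$, together with a framing by $b$. The perfection of $\RZ^\red$ is the affine Deligne-Lusztig variety of cosets $g\cG(W)$ with $g^{-1}b\sigma(g)$ admissible \cite[\S3]{PR1}.

For $\GL(D)$ the same functor is represented by a Rapoport-Zink space $\RZ_{\GL}$ of $p$-divisible groups \cite[Theorem 25.1.2]{SW}. The map $\RZ\to\RZ_{\GL}$ is a closed immersion of $v$-sheaves \cite[\S3]{PR1}. Passage to $v$-sheaves is fully faithful on normal flat formal schemes locally formally of finite type \cite[Proposition 18.4.1]{SW}.

\subsubsection{}\label{sss:ALB}
Let $\fS=W[\![t_1,\dots,t_m]\!]$ with $\sigma(t_i)=t_i^p$, and let $\xi\in\fS$ have constant term in $pW^\times$. Consider finite free $\fS$-modules with a $\sigma$-linear endomorphism whose linearization has cokernel projective over $\fS/\xi$. By \cite[\S5.2]{ALB}, evaluation of the prismatic Dieudonn\'e crystal on the prism $(\fS,\xi)$ is an anti-equivalence from $p$-divisible groups over $\fS/\xi$ to such modules. Over perfectoid rings the prismatic Dieudonn\'e functor agrees, up to duality, with the functor of \cite{SW}; see \cite[\S4.3]{ALB}.

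\subsection{Stable vertex lattices}

The next lemma is a version for chains of the lemmas in \cite[Lemma 2.1]{Vo} and \cite{HZ}. It is a lattice form of the fixed point property of \cite{GHN}.

\begin{lemma}\label{lem:stable}
Let $\Phi$ be a $\sigma$-linear isometry of $V_{K_\kappa}$ such that $(L+\Phi L)/L$ has length at most one for all $L\in\cL$. Then $\Phi$ is isoclinic if and only if it fixes a vertex lattice incident with $\cL$.
\end{lemma}

\begin{proof}
A fixed lattice forces all slopes to be zero. Conversely, suppose $\Phi$ is isoclinic. Its slope is zero, as it is an isometry. So for any lattice $E$ the sum $T(E)=\sum_{i\ge0}\Phi^iE$ is a lattice fixed by $\Phi$. Write $\cL=\{L_0\subset\dots\subset L_r\}$, and consider the sequence
\[
L_0\subset\dots\subset L_r\subset L_r^\vee\subset\dots\subset L_0^\vee\subset p^{-1}L_0 .
\]
By duality the length condition holds for all its terms.

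Let $E\subset E'$ be consecutive terms with $T(E)\not\subset E'$. Take $i\ge0$ minimal with $\Phi^{i+1}E\not\subset E'$. Then $\Phi^{i+1}E\subset\Phi E'$, and the length condition gives $E'+\Phi E'=E'+\Phi^{i+1}E$. Hence $T(E')=E'+T(E)$. If this happened for every consecutive pair, we would get $p^{-1}T(L_0)=p^{-1}L_0+T(L_0)$. Nakayama's lemma would give $T(L_0)=L_0$, a contradiction.

So $E\subset T\subset E'$ for some consecutive pair, where $T=T(E)$. If both terms lie in $\cL$, take $\Lambda=T$. If both are duals of members of $\cL$, take $\Lambda=T^\vee$. If $(E,E')=(L_r,L_r^\vee)$, then $[\Phi^iL_r,L_r]$ is integral for all $i\ge 0$. So $[T,T]$ is integral, and we take $\Lambda=T$. If $(E,E')=(L_0^\vee,p^{-1}L_0)$, then likewise $p[T,T]$ is integral, and we take $\Lambda=T^\vee$. In each case $\Lambda$ is a vertex lattice incident with $\cL$.
\end{proof}

\section{Toric charts for the local model}\label{s:charts}

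\subsection{Charts}

Let $\Sigma$ be a finitely generated saturated submonoid of $\Z^{n-1}$ of rank $n-1$, with no nonzero units. Put $\sT=\Spec W[\Sigma]$, and let $o\in\sT(W)$ be the origin, with reduction $\bar o$. Each $z\in\sT(k)$ has a Teichm\"uller lift $[z]\in\sT(W)$.

\begin{definition}\label{def:chart}
A \emph{chart} for $\cL$ consists of such a $\sT$, a morphism $g$ from $\sT_K$ to the Zariski closure of $\Gamma$ in $C(V)$, and a multiple $\gamma=\pi^ig$, with the following properties.
\begin{itemize}
\item[(a)] We have $\gamma\in C(\widetilde L)\otimes W[\Sigma]$ for all $L\in\cL$. The function $\xi=\gamma\gamma^*\in W[\Sigma]$ satisfies $\xi(o)=p$. The hypersurface $\sH=\{\xi=0\}$ is normal and flat over $W$.
\item[(b)] The image of $\gamma$ on $\bigoplus_{L\in\cL}C(\widetilde L)\otimes k[\epsilon]$ is non-constant along every nonzero tangent vector $\Spec k[\epsilon]\to\sH_k$ at $\bar o$.
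\item[(c)] We have $g(o)=uu'$, where $u$ and $u'$ are vectors with $Q(u)=p$ and $Q(u')=1$. The factor $u$ is omitted if $\cL$ has no self-dual member, and $u'$ is omitted if $\cL$ has no modular member. The chain $g(o)\cL$ is fixed by an Iwahori subgroup of $\cG(W)$.
\item[(d)] Let $t\in\sT(W_\kappa)$ satisfy $\ord\xi(t)=1$. If $\Lambda$ is a vertex lattice over $W_\kappa$ such that $\Lambda$ and $g(t)\Lambda$ are both incident with $\cL$, then $g(t)\Lambda=\Lambda$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:etale}
Given a chart, we may replace $\sH$ by an open neighborhood of $\bar o$ so that the following hold.
\begin{enumerate}
\item We have $\ord\xi([z])=1$ for all $z\in\sH(k)$.
\item The cokernel of $\gamma$ on $D$ is locally free over $\sH$. The image of $\gamma$ defines an unramified morphism $\sH\to\Gr(D)$.
\item This morphism lifts to an \'etale morphism $\iota:\sH\to\sM$, whose image meets every $\cG$-orbit in $\sM_k$.
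\item If $t\in\sT(W_\kappa)$ lifts $z\in\sH(\kappa)$ and $\ord\xi(t)=1$, then $\iota(z)$ is the coset of an element $g'$ with $g'D=\gamma(t)D$, and $\cL_{\iota(z)}=g(t)\cL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ act on $W[\Sigma]$ by raising monomials to the power $p$. Part (i) holds where $(\sigma(\xi)-\xi^p)/p$ is a unit, which is the case at $\bar o$.

Both $\gamma$ and $\gamma^*$ preserve $D$, and $\gamma(o)\gamma(o)^*=p$. So their ranks at $\bar o$ add up to the rank of $D$. Near $\bar o$ we can choose bases in which $\gamma=\mathrm{diag}(1,Y)$ with $Y(\bar o)=0$. Then $\gamma^*=\mathrm{diag}(\xi,\xi Y^{-1})$, and the rank count shows that $\xi Y^{-1}$ is invertible. So the cokernel is locally free over $\sH$, and (b) gives (ii).

The local ring of $\sT$ at a generic point of $\sH$ is a discrete valuation ring containing $K$, with uniformizer $\xi$. After an unramified extension, the Cartan decomposition writes $g$ as $\lambda(\xi)$, multiplied on both sides by integral points of $\Gamma$. Here $\lambda$ is a cocharacter of $G$ with $\eta\circ\lambda=\mathrm{id}$. If $\pm\lambda_i$ are its weights on $V$, its weights on $C(V)$ are $(1\pm\lambda_1\pm\lambda_2\pm\cdots)/2$. These are nonnegative integers, so $\lambda$ is conjugate to $\mu$.

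Thus $\sH$ maps to the closure of the quadric. It is dominant on each component, since it is unramified and the dimensions agree. As $\sH$ is normal, the map lifts to $\sM$. An unramified dominant morphism from an integral scheme to a normal scheme is \'etale.

The first claim of (iv) follows from \S\ref{sss:M}. It shows that $\gamma(t)^{-1}g'$ is a unit in each $C(\widetilde L)$, which gives the second claim. By (iv) and (c), the orbit of $\iota(\bar o)$ is proper, so it is the unique closed orbit. Any open neighborhood of $\iota(\bar o)$ therefore meets every orbit.
\end{proof}

If $\psi$ is any $\sigma$-linear isometry of $V_K$ preserving $\cL$, define $\sB(\psi)$ as in \S\ref{sss:B}.

\begin{proposition}\label{prop:criterion}
Let $t$ and $z$ be as in Proposition \ref{prop:etale}(iv). For a vertex lattice $\Lambda$ incident with $\cL$, we have $\iota(z)\in\sB_\Lambda$ if and only if $g(t)\Lambda=\Lambda$. The operator $g(t)^{-1}\psi$ is isoclinic if and only if $\iota(z)\in\sB(\psi)$.
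\end{proposition}

\begin{proof}
Write $g=g(t)$. The lattice $\Lambda$ is incident with $g\cL$ if and only if $g^{-1}\Lambda$ is incident with $\cL$. So the first claim follows from (d).

By \S\ref{sss:M}, Lemma \ref{lem:stable} applies to $g^{-1}\psi$. This operator is therefore isoclinic if and only if $g\Lambda=\psi\Lambda$ for some $\Lambda$ incident with $\cL$. As $\psi\Lambda$ is also incident with $\cL$, property (d) shows that this equation is equivalent to $g\Lambda=\Lambda=\psi\Lambda$. Finally, a $\psi$-stable lattice is defined over $W$.
\end{proof}

In the rest of this section we show that \emph{every chain has a chart}.

\subsection{Chains with no self-dual or modular member}\label{ss:ladder}

\subsubsection{}
Write $\cL=\{L_0\subset\dots\subset L_r\}$. Over $W$ there are orthogonal decompositions
\[
L_j=H_-\oplus\bigoplus_{1\le i\le j}(A_i\oplus A_i^*)\oplus\bigoplus_{j<i\le r}(A_i\oplus pA_i^*)\oplus H_+ .
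\]
Here $H_-\ne0$ is self-dual, $H_+\neq0$ is modular, and $A_i,A_i^*$ are isotropic and in perfect duality. Consider the affine space over $W$ with variables
\[
x_0\in H_-,\qquad (x_j,y_j,t_j)\in A_j\times A_j^*\times\A^1\quad(1\le j\le r),\qquad y_{r+1}\in p^{-1}H_+ .
\]
Let $(\lambda_0,\dots,\lambda_r)\in\mathbb G_m^{r+1}$ multiply $x_j$ by $\lambda_j$, $y_j$ by $\lambda_{j-1}^{-1}$, and $t_j$ by $\lambda_j\lambda_{j-1}^{-1}$. The quotient $\sT$ is toric, of relative dimension $(n+r)-(r+1)=n-1$. Its ring is generated by the coordinates of the bivectors
\[
Z_{il}=t_{i+1}\cdots t_{l-1}\;x_i\wedge y_l\qquad(0\le i<l\le r+1).
\]
Put $Z=\sum Z_{il}$, and define
\[
g=\exp(Z)=\sum\nolimits_m Z^{\wedge m}/m!,\qquad\gamma=\pi g .
\]
It is a classical observation of Lipschitz that exterior exponentials lie in the closure of $G$. Indeed, a generic bivector is $\sum v_i\wedge v_i'$ with all the vectors orthogonal, and its exponential is $\prod(1+v_iv'_i)$.

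\subsubsection{}
For $0\le j\le r$, the bivector
\[
\sum_{i\le j<l}Z_{il}=\Big(\sum_{i\le j}t_{i+1}\cdots t_j\,x_i\Big)\wedge\Big(\sum_{l>j}t_{j+1}\cdots t_{l-1}\,y_l\Big)
\]
has exterior square zero. This remains true if each $Z_{il}$ is multiplied by $s_i\cdots s_{l-1}$, for new variables $s_0,\dots,s_r$. The exponential then has degree at most one in each $s_j$. Hence
\begin{equation}\label{eq:exp}
g=\sum Z_{i_1l_1}\wedge\dots\wedge Z_{i_ml_m},\qquad\text{summed over } m\ge0\text{ and } i_1<l_1\le i_2<l_2\le\cdots .
\end{equation}

Grade $V_K$ by $\Z/(2r+2)$, giving $H_-$, $A_j$, $A_j^*$, $H_+$ the degrees $0$, $j$, $-j$, $r+1$. This induces a grading of the algebra $C(V_K)$. By (\ref{eq:exp}),
\begin{equation}\label{eq:degrees}
g=1+g_1+\dots+g_{r+1},\qquad \deg g_m=-m,
\end{equation}
and $g_{r+1}=x_0\,(t_1+y_1\wedge x_1)\cdots(t_r+y_r\wedge x_r)\,y_{r+1}$. The scalar $gg^*$ equals its component of degree zero, which is $1+g_{r+1}g_{r+1}^*$. Therefore
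\[
\xi=p+q,\qquad q=Q(x_0)\cdot pQ(y_{r+1})\cdot\prod_{j=1}^r\Big(t_j^2-\tfrac14[x_j,y_j]^2\Big).
\]

\begin{proposition}\label{prop:ladder}
These data form a chart for $\cL$.
\end{proposition}

\begin{proof}
The lattice $\widetilde L_j$ contains $x_i$ and $y_i$ for $i\le j$, and it contains $\pi^{-1}x_i$ and $\pi y_i$ for $i>j$. So $Z_{il}\in\bigwedge^2\widetilde L_j$ unless $i\le j<l$, and in that case $\pi Z_{il}\in\bigwedge^2\widetilde L_j$. Each term of (\ref{eq:exp}) has at most one factor of the latter kind, so $\gamma\in C(\widetilde L_j)$.

Consider the hypersurface $p+q=0$ in the affine space, before taking the quotient. It is flat, since $q\not\equiv0\bmod p$. Its generic fiber is smooth by Euler's identity, since $q$ is homogeneous of degree two in $x_0$. The polynomial $q$ is a product of polynomials that remain irreducible modulo $p$. At each generic point of the special fiber, one of them generates the maximal ideal. So the hypersurface is normal, and so is its quotient $\sH$. This proves (a).

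Along a tangent vector at $\bar o$ we have $\gamma=\pi+\epsilon\pi Z'$. If its image in $C(\widetilde L_j)\otimes k[\epsilon]$ is constant, then $\pi Z'\in\pi C(\widetilde L_j)$. This means that $Z'_{il}\equiv0\bmod p$ for $i\le j<l$. Letting $j$ vary gives (b). Property (c) is clear, since $g(o)=1$.

For (d), write $g=g(t)$, which has unit norm, and put $\Lambda'=g\Lambda$. The lattices $\Lambda$ and $\Lambda'$ have the same type and are incident with $\cL$. So they correspond to subspaces of equal dimension in the same $A_j^*/pA_j^*$, or to isotropic subspaces of equal dimension in $H_-/pH_-$ or in $H_+^\vee/H_+$. In particular they are graded. By Witt's theorem, some isometry preserving the grading carries $\Lambda'$ to $\Lambda$. Lift it to $w\in\Gamma$, and scale by a power of $\pi$ so that $w$ has unit norm. The group $\mu_{2r+2}$ defining the grading preserves the line spanned by $w$, so $w$ is homogeneous.

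Now $gw$ preserves $\Lambda'$, so it lies in $C(\widetilde\Lambda')$ by \S\ref{sss:clifford}. This lattice is graded, and by (\ref{eq:degrees}) the element $w$ is a homogeneous component of $gw$. Hence $w\in C(\widetilde\Lambda')$, and $\Lambda=w\Lambda'=\Lambda'$.
\end{proof}

\subsection{The remaining chains}

Write $L^+$ for the self-dual member of $\cL$ and $L^-$ for the modular member, when they exist. Let $\cL^\circ$ consist of the other members.

\begin{lemma}\label{lem:reflection}
Let $v\in L^+$ satisfy $\ord Q(v)=1$. Let $v'\in p^{-1}L^-$ satisfy $\ord Q(v')=0$, with $v'\in L^+$ if $L^+$ exists. If a vertex lattice $\Lambda$ and its image $r_vr_{v'}\Lambda$ both lie between $L^-$ and $L^+$, they are equal. If one of $L^\pm$ does not exist, the same holds with the corresponding reflection and inclusion omitted.
\end{lemma}

\begin{proof}
Both $\Lambda_1=r_{v'}\Lambda$ and $r_v\Lambda_1$ lie in $L^+$. As $v$ is primitive in $L^+$, the formula $r_vx=x-[x,v]v/Q(v)$ shows that $p$ divides $[\Lambda_1,v]$. So $v\in p\Lambda_1^\vee\subset\Lambda_1$, and the same formula gives $r_v\Lambda_1=\Lambda_1$. Thus $\Lambda$ and $r_{v'}\Lambda$ both contain $L^-$. Now repeat the argument for the form $pQ$, for which $p^{-1}L^-$ is self-dual and $\Lambda^\vee$ is a vertex lattice.
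\end{proof}

In each construction below, $g(o)$ has the form required in (c). Adjoining $L^+\cap r_uL^+$ and $L^-+r_{u'}L^-$ to $\cL$ gives a chain. Its parahoric subgroup fixes $g(o)\cL$, because a vertex lattice of type $2$ lies in exactly two self-dual lattices, and dually. So only (a), (b) and (d) need to be checked.

\subsubsection{}
Suppose $\cL^\circ\ne\emptyset$. We modify the construction of \S\ref{ss:ladder} for $\cL^\circ$.

If $L^+$ exists, write $H_+=pP\oplus P^*$ and $L^+=L_r+P$, with $P,P^*$ isotropic and in perfect duality. Fix a primitive $e\in P$. Replace the variable $y_{r+1}$ by variables $y\in P$, $s\in\A^1$, and $f$ in the affine space $\{f\in P^*:[e,f]=1\}$. Put
\[
y_{r+1}=y+p^{-1}sf,\qquad u=pe+f .
\]
If $L^-$ exists, write $H_-=P'\oplus P'^*$ so that $L^-\cap H_-=P'\oplus pP'^*$. Fix a primitive $e'\in P'$. Replace $x_0$ by variables $x\in P'$, $s'\in\A^1$, and $f'\in P'^*$ with $[e',f']=1$. Put
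\[
x_0=x+s'f',\qquad u'=e'+f' .
\]
The torus acts on $(y,s)$ as it did on $y_{r+1}$, on $(x,s')$ as it did on $x_0$, and trivially on $f$ and $f'$. Choose origins for $f$ and $f'$. The number of variables is unchanged, so the quotient $\sT$ is again toric of relative dimension $n-1$. Set
\[
g=\exp(Z)\,uu',\qquad \gamma=\pi\exp(Z)\cdot(u/\pi)\cdot u',
\]
omitting the factors for the lattices that do not exist.

As before $\xi=p+q$, and $\sH$ is normal and flat. For $L\in\cL^\circ$, the elements $u/\pi$ and $u'$ are units of $C(\widetilde L)$, so $\gamma\in C(\widetilde L)$. For $L^+$, the only non-integral vector in (\ref{eq:exp}) is $y_{r+1}$, and
\[
y_{r+1}u=pye+yf+sfe\in C(L^+).
\]
For $L^-$, the element $u/\pi$ is a unit. The elements $\pi u'$, $\pi y_l$, $Z_{il}$ for $i\ge1$, and $x_0u'=xe'+xf'+s'f'e'$ all lie in $C(\widetilde L^-)$. By (\ref{eq:exp}), so does $\gamma$. This proves (a).

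If the image of $\gamma$ is constant along a tangent vector, the members of $\cL^\circ$ give $Z'=0$ as before. The images on $C(\widetilde L^+)$ and $C(\widetilde L^-)$ then determine the isotropic lines spanned by $f$ and by $\pi f'$. This gives (b).

In (d), the lattice $r_ur_{u'}\Lambda$ is incident with $\cL^\circ$. So $\exp(Z)$ fixes it, by Proposition \ref{prop:ladder}. Lemma \ref{lem:reflection} then gives $g(t)\Lambda=r_ur_{u'}\Lambda=\Lambda$.

\subsubsection{}\label{sss:selfdual}
Suppose $\cL=\{L^+\}$. Write $L^+=We\oplus Wf\oplus H$, where $e,f$ is a hyperbolic pair orthogonal to $H$. Let $\sT$ be the affine space with variables $x\in H$ and $s\in\A^1$, and put
\[
g=\gamma=f+x+(p+s)e,\qquad\xi=p+s+Q(x).
\]
Then $\sH$ is an open cell in the smooth quadric of $L^+$, so (a) and (b) are clear. Property (d) is Lemma \ref{lem:reflection}. For $\cL=\{L^-\}$, define $g$ by the same formula in $(p^{-1}L^-,pQ)$, and put $\gamma=\pi g$.

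\subsubsection{}
Finally suppose $\cL=\{L^-\subset L^+\}$. Write $L^+=P\oplus P^*$ and $L^-=pP\oplus P^*$, with dual bases $e_i$ and $f_i$. Let $\alpha$ range over the unipotent radical opposite to the stabilizer in $\GL(P)$ of the two lines $Wf_1$ and $We_2$. This is an affine space of dimension $n-3$. With two further variables $s_1,s_2$, put
\[
g=\gamma=\alpha(pe_1+f_1+s_1e_2+s_2f_2)\cdot\alpha(e_2+f_2),\qquad \xi=p+s_1s_2 .
\]
Clearly $\gamma\in C(L^+)$. The lattice $\widetilde L^-$ has basis $\tilde e_i=\pi e_i$, $\tilde f_i=\pi^{-1}f_i$. For $\alpha=1$ we have
\[
\gamma=(\tilde e_1+\tilde f_1)(\tilde e_2+p\tilde f_2)+s_1\tilde e_2\tilde f_2+s_2\tilde f_2\tilde e_2 .
\]
As $\alpha$ preserves $L^-$, this gives (a).

To first order at $\bar o$, the images of $\gamma$ on the two Clifford algebras are the images of the isotropic vectors
\[
\alpha(f_1+s_1e_2+s_2f_2)\quad\text{and}\quad\alpha\big(\tilde e_2-s_2(\tilde e_1+\tilde f_1)\big).
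\]
Suppose both lines are constant. The $P$-component of the first gives $s_1=0$, and the $P^*$-component of the second gives $s_2=0$. Then $\alpha=1$. This is (b), and (d) is again Lemma \ref{lem:reflection}.

\section{Local structure of the Rapoport-Zink space}\label{s:main}

Fix a chart for $\cL$, and shrink $\sH$ as in Proposition \ref{prop:etale}.

\subsection{A versal deformation}

\subsubsection{}
Let $y\in\RZ(k)$ be the coset of $g_y$, and put $b_y=g_y^{-1}b\sigma(g_y)$. Then $b_y^*$ is admissible. As $g_y$ varies in its coset, the point $b_y^*\cG(W)$ runs through an orbit of $\sM_k$. So we may assume that it is $\iota(z)$, with $z\in\sH(k)$. By Proposition \ref{prop:etale}(iv),
\[
b_y=c\,\gamma([z])^* ,
\]
where $c$ is an automorphism of $D_W$ and a scalar multiple of an element of $\Gamma(K)$. Its action on $V_K$ preserves $\cL$.

Let $\fS$ be the completed local ring of $\sT$ at $z$. Near $z$, the scheme $\sT$ is the product of a torus and a toric scheme whose origin lies under $z$. Using coordinates on the torus centered at $[z]$, we may write $\fS=W[\![\Sigma']\!]$, for a monoid $\Sigma'$ of the same kind as $\Sigma$. Let $\sigma$ act on $\fS$ by raising the monomials in $\Sigma'$ to the power $p$.

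The constant term $\xi([z])$ has valuation one, so $(\fS,\xi)$ is a prism. Put
\[
R=\fS/\xi\cong\widehat\co_{\sM,\iota(z)},\qquad \mathbf b=c\,\gamma^* .
\]
The element $\mathbf b$ lies in $G(\fS[1/p\xi])$, and it acts invertibly on $D\otimes\fS[1/\xi]$. Since $\cG$ is closed in $\GL(D)$, we have $\mathbf b\in\cG(\fS[1/\xi])$.

\begin{lemma}\label{lem:versal}
There is a $p$-divisible group $\mathcal X$ over $R$ whose prismatic Dieudonn\'e crystal takes the value $(D\otimes\fS,\mathbf b\sigma)$ on $(\fS,\xi)$. The classifying map $\widehat\co_{\RZ_{\GL},y}\to R$ is surjective.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:etale}(ii), $\mathbf b=\beta_1\,\mathrm{diag}(1,\xi)\,\beta_2$ with $\beta_i\in\GL(D\otimes\fS)$. Generators of $\Sigma'$ give a surjection onto $\fS$ from a power series ring, compatible with Frobenius. Lift $\xi,\beta_1,\beta_2$ to this ring, apply \S\ref{sss:ALB}, and restrict the resulting $p$-divisible group to $R$.

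A tangent vector $R\to k[\epsilon]$ lifts to a map $\fS\to W[\epsilon]$ sending the non-identity monomials into $W\epsilon$. This map commutes with Frobenius if we put $\sigma(\epsilon)=0$. It sends $\xi$ to $p$ times a unit, so it is a map of prisms to $(W[\epsilon],p)$.

Suppose the deformation $\mathcal X_{k[\epsilon]}$ is trivial. Then there is a matrix $\beta\equiv1\bmod\epsilon$ with
\[
\mathbf b(\epsilon)=\beta\, b_y\,\sigma(\beta)^{-1}=\beta\, b_y .
\]
So the kernel of $\mathbf b$ on $D\otimes k[\epsilon]$ is constant. This kernel is the image of $\gamma$. As $\sH\to\Gr(D)$ is unramified, the tangent vector is zero. This proves surjectivity.
\end{proof}

\begin{proposition}\label{prop:iso}
The morphism $\Spf R\to\RZ_{\GL}$ factors through $\RZ$, and it induces an isomorphism $\widehat\co_{\RZ,y}\cong R$.
\end{proposition}

\begin{proof}
As $R$ is normal and flat, \S\ref{sss:RZ} shows that it suffices to factor the map of $v$-sheaves, and that we may do so $v$-locally. Take an affinoid perfectoid $(S,S^+)$ of characteristic $p$, an untilt $S^\sharp$, and a continuous map $R\to S^{\sharp+}$. After a $v$-cover we can choose compatible $p$-power roots of the monomials in $\Sigma'$. They give a map of prisms $\fS\to W(S^+)$. The shtuka of $\mathcal X$ over $S$ is then $(D\otimes W(S^+),\mathbf b\sigma)$. It comes from a $\cG$-shtuka, because $\mathbf b\in\cG(\fS[1/\xi])$.

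Its position at the leg is given by an $R$-point of $\Gr(D)$. The generic fiber of this point lies in the quadric, so the point lifts to $\sM$ by normality and flatness of $R$. Thus the shtuka is bounded by $\sM$.

The framing is $g_y$ composed with the unique isomorphism between $b_y\sigma$ and $\mathbf b\sigma$, over $\mathcal Y_{[r,\infty)}(S)$ for large $r$, that lifts the identity modulo topologically nilpotent elements. By Dwork's argument this isomorphism is the limit of
\[
\mathbf b\,\sigma(\mathbf b)\cdots\sigma^m(\mathbf b)\cdot\big(b_y\,\sigma(b_y)\cdots\sigma^m(b_y)\big)^{-1}.
\]
It therefore takes values in $G$, and we obtain a point of $\RZ$.

The resulting map $\widehat\co_{\RZ,y}\to R$ is surjective by Lemma \ref{lem:versal}. Both rings are domains of dimension $n-1$, so it is an isomorphism.
\end{proof}

\subsection{The main result}

\subsubsection{}
Let $\mathfrak p\subset R$ be a prime containing $p$. Let $A$ be the perfection of $R/\mathfrak p$, and let $\kappa$ be an algebraic closure of its fraction field. The map $\fS\to A$ has a unique lift $\fS\to W(A)$ commuting with Frobenius. It defines a point $t\in\sT(W_\kappa)$, and $\ord\xi(t)=1$ because $\xi$ is distinguished. Recall that an element of $G(K_\kappa)$ is basic if and only if it makes $V$, or equivalently $D$, isoclinic; see \cite[Lemma 4.2.4]{HP}.

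\begin{lemma}\label{lem:reduced}
The prime $\mathfrak p$ lies in $\Spec\widehat\co_{\RZ^\red,y}$ if and only if $\mathbf b(t)$ is basic.
\end{lemma}

\begin{proof}
If $\mathfrak p$ lies in this closed subscheme, then $\mathcal X$ is isogenous to a constant group over $\Spec R/\mathfrak p$. So $\mathbf b(t)$ is basic.

Conversely, suppose $\mathbf b(t)$ is basic. As the basic locus is closed, the $G$-isocrystal $\mathbf b$ over $A$ is geometrically constant. By \cite[Theorem I.2.1]{FS}, its isomorphisms with $b$ form a pro-\'etale torsor under the automorphism group of $b$. The torsor is trivial, because $A$ is strictly henselian. Choose the trivialization that specializes to $g_y$.

This gives an $A$-point of the affine Deligne-Lusztig variety passing through $y$. It induces a local map $\widehat\co_{\RZ^\red,y}\to(R/\mathfrak p)^{1/p^m}$ for some $m$. The two resulting maps $\widehat\co_{\RZ,y}\to(R/\mathfrak p)^{1/p^m}$ classify the same shtuka, with framings that agree at the closed point. By the uniqueness of the framing, they are equal. So $\mathfrak p$ contains the ideal of $\RZ^\red$.
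\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
On $V$, the operator $\mathbf b(t)\sigma=c\,g(t)^{-1}\sigma$ is conjugate to $g(t)^{-1}\psi$, where $\psi=\sigma c$. By Lemma \ref{lem:reduced} and Proposition \ref{prop:criterion}, the isomorphism
\[
\widehat\co_{\RZ,y}\cong R\cong\widehat\co_{\sM,\iota(z)}
\]
matches the closed subsets defined by $\RZ^\red$ and by $\sB(\psi)$. Completed local rings of reduced $k$-schemes locally of finite type are reduced. So the closed subschemes match as well.

By Definition \ref{def:chart}(c) and the definition of $\varphi$, the isometry $\psi\varphi^{-1}$ lifts to an even element of $\Gamma(K)$ whose norm has even valuation. It preserves $\cL$, so it is induced by an element of $\cG(W)$. By Lang's theorem, $\psi=\alpha\varphi\alpha^{-1}$ for some $\alpha\in\cG(W)$. Then $\sB(\psi)=\alpha\sB$, and translation by $\alpha^{-1}$ gives the required isomorphism.

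Conversely, let $z'\in\sB(k)$. Choose $\alpha\in\cG(W)$ and $z\in\sH(k)$ with $\alpha z'=\iota(z)$. Choose $c$ of unit norm with $\sigma c=\alpha\varphi\alpha^{-1}$ on $V_K$. By the same parity count we can do so with $c\gamma([z])^*\in G(K)$. This element is admissible, and it is basic by Proposition \ref{prop:criterion}. It is therefore $\sigma$-conjugate to $b$, and defines a point $y$ that gives rise to $z'$.
\end{proof}

\subsubsection{}\label{sss:vertexB}
We verify the descriptions in \S\ref{sss:examples}, where $\cL=\{L\}$. The $\varphi$-stable vertex lattices contained in $L$ are the preimages $\Lambda_N$ of the spaces $N^\perp$, for $N\subset U_-$ totally isotropic. Those containing $L$ are the preimages of the totally isotropic subspaces $N\subset U_+$.

Suppose $L$ is self-dual, and let $v\in L$ satisfy $\ord Q(v)=1$. Then $r_v$ fixes $\Lambda_N$ if and only if the reduction of $v$ lies in $N$. By \S\ref{sss:selfdual} and Proposition \ref{prop:criterion}, $\sB_{\Lambda_N}=\PP(N_k)$.

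Suppose $0<h<n$. The chart is that of \S\ref{ss:ladder} with $r=0$, so $g=1+x_0\wedge y_1$. Lift $N\subset U_-$ to a Witt decomposition $H_-=N\oplus H'\oplus N^*$. Then
\[
\widetilde\Lambda_N=\pi^{-1}N\oplus H'\oplus\pi N^*\oplus\pi^{-1}H_+ .
\]
So $g\in C(\widetilde\Lambda_N)$ if and only if the reduction of $x_0\otimes y_1$ lies in $N\otimes U_+$. The case $N\subset U_+$ is symmetric. This gives the cone (\ref{eq:segre}). The computation applies equally to every $\cG(W)$-conjugate of $\varphi$, and so accounts for all points of $\sB$.

\section{Singularities and the structure sheaf}\label{s:sing}

\subsection{Unions of isotropic subspaces}

\subsubsection{}\label{sss:slices}
Let $U$ be a nondegenerate quadratic space over $\F_p$ of Witt index $m$. Let $F$ be the Frobenius of $U_k$, and put $q_i(x)=[x,F^ix]$, a form of degree $p^i+1$.

Suppose $N$ is the smallest rational subspace containing a point $x\in\sC(U)$. The components through $x$ are the maximal isotropic subspaces containing $N$. So near $x$ the scheme $\sC(U)$ is $N_k\times\sC(N^\perp/N)$.

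\begin{proposition}\label{prop:C}\
\begin{enumerate}
\item If $\dim U=2m$, the ideal of $\sC(U)$ is generated by the regular sequence $q_0,\dots,q_{m-1}$.
\item If $\dim U=2m+1$, it is generated by a regular sequence $q_0,\dots,q_{m-1},\theta$. Here $\theta$ is a form of degree $(p^m+1)/2$ with $\theta^2\equiv q_m \bmod (q_0,\dots,q_{m-1})$.
\item If $\dim U=4$ and $m=1$, the Hilbert function of $\sC(U)$ in degree $j$ is $(j+1)^2$ for $j<p$, and $p^2+1$ for $j\ge p$. The curve $\sC(U)$ is not Gorenstein.
\item If $\dim U=6$ and $m=2$, the surface $\sC(U)$ has depth one at the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii) we may assume $m\ge1$. Let $Y$ be the scheme $q_0=\dots=q_{m-1}=0$. For $x\in Y$, the span $S$ of $x,Fx,\dots,F^{m-1}x$ is totally isotropic. The differential of $q_i$ at $x$ is a nonzero multiple of $[\,\cdot\,,F^ix]$. So $Y$ is smooth of codimension $m$ wherever $\dim S=m$. If $\dim S<m$, then $S$ is $F$-stable. Such points form a subset of $\sC(U)$ of dimension less than $m$. In particular $Y$ is a reduced complete intersection.

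In case (i), suppose $\dim S=m$. The Lagrangians $S$ and $FS$ meet in codimension at most one. They lie in the same family, because $U$ has a rational Lagrangian. Hence $S=FS$, and $Y=\sC(U)$.

In case (ii), $Y$ has dimension $m+1$ and is regular in codimension one. It is thus a normal cone, hence integral. The zero set of $q_m$ on $Y$ is $\sC(U)$, since there $x,\dots,F^mx$ span an isotropic space and must be dependent. Let $e_1,\dots,e_m$ span a rational maximal isotropic subspace, and put
\[
\Delta=\det([F^ix,e_j])_{0\le i<m,\ 1\le j\le m},\qquad \Theta=\det(x,Fx,\dots,F^mx,e_1,\dots,e_m).
\]
The function $\Delta$ is nonzero on an opposite rational isotropic subspace, hence on $Y$.

On $Y$, the only nonzero inner products among $x,\dots,F^mx$ are $[x,F^mx]=[F^mx,x]=q_m$. The Gram determinant of the $2m+1$ vectors defining $\Theta$ is therefore $\pm2q_m\Delta^{p+1}$. So a constant multiple $\theta$ of $\Theta/\Delta^{(p+1)/2}$ satisfies $\theta^2=q_m$. By normality $\theta$ is regular on $Y$. The complete intersection $\theta=0$ in $Y$ has degree $\prod_{i=1}^m(p^i+1)$. This is the number of maximal isotropic subspaces of $U$. So the complete intersection is generically reduced, hence reduced.

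In case (iii), $\PP\sC(U)$ consists, in suitable coordinates, of $(0:0:0:1)$ and the points $(1:s:s^p:s^{p+1})$ with $s\in\F_{p^2}$. Forms of degree $j$ give the functions $s^{a+pa'}$ with $0\le a,a'\le j$. For $j<p$ these are linearly independent on $\F_{p^2}$, and their number is the Hilbert function of the quadric. For $j=p-1$ they span all functions on $\F_{p^2}$. Multiplying by powers of the first coordinate, and adding a power of the last, we obtain all functions on the $p^2+1$ points in each degree $j\ge p$. The $h$-vector $(1,3,\dots,2p-1,1)$ is not symmetric, so $\sC(U)$ is not Gorenstein.

In case (iv), $\PP\sC(U)$ is a union of $(p^2+1)(p^3+1)$ lines. It is singular exactly at its $(p+1)(p^3+1)$ rational points, where it has the singularity of (iii). The $\delta$-invariant of this singularity is
\[
\delta=\sum_{j=0}^{p-1}\big(p^2+1-(j+1)^2\big)=\frac{p(4p^2-3p+5)}6 .
\]
Put $a=p^2-1$. On $\PP\sC(U)$ we obtain
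\begin{align*}
h^0(\co(a))\ge\chi(\co(a))&=(p^3+1)\big((p^2+1)p^2-(p+1)\delta\big)\\
&=\tfrac1{12}\big(4p^7-2p^6+8p^5-6p^4-2p^3+8p^2-10p\big).
\end{align*}
On the other hand, the coordinate ring of $\sC(U)$ is a quotient of the complete intersection defined by $q_0$ and $q_1$. With $f(s)=s^2(s^2-1)/12$, the dimension of the latter in degree $a$ is
\[
f(p^2+1)-f(p^2-p)=\tfrac1{12}\big(4p^7-2p^6+4p^5+5p^4-2p^3+3p^2\big).
\]
The first quantity exceeds the second by $p(4p^4-11p^3+5p-10)/12$, which is positive for $p\ge3$. So some regular function on $\sC(U)\smallsetminus\{0\}$ does not extend across the origin. As $\sC(U)$ is reduced, its depth there is one.
\end{proof}

\subsection{Classification at vertex level}

\begin{proof}[Proof of Theorem \ref{thm:B}]
All the properties in question can be tested on completed local rings. By Theorem \ref{thm:A} we may replace $\RZ^\red$ by $\sB$. The reflections in $\varphi$ change the discriminants. So $U_-$ is not isometric to $L/pL^\vee$, and for $h>0$ the space $U_+$ is not isometric to $L^\vee/L$.

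If $h=0$, then $\sB=\PP\sC(U_-)$. If $h=1$, the cone (\ref{eq:segre}) is $\sC(U_-)$. If $L/pL^\vee$ is not hyperbolic, then $U_-$ is hyperbolic or of odd dimension. So (i) follows from parts (i) and (ii) of Proposition \ref{prop:C}.

If $L/pL^\vee$ is hyperbolic, then $U_-$ is non-hyperbolic of even dimension $n-h$, and $\dim\sB=\lceil n/2\rceil-2$. By \S\ref{sss:slices}, $\sB$ has the singularity of Proposition \ref{prop:C}(iii) when this dimension is one. When the dimension is at least two, it has the singularity of Proposition \ref{prop:C}(iv), times a smooth factor. Reduced curves are Cohen-Macaulay, so (ii) follows.

Now let $h\ge2$. Let $n_\pm\ge2$ and $m_\pm$ be the dimension and Witt index of $U_\pm$. If $m_-=m_+=0$, then $n_-=n_+=2$ and the cone (\ref{eq:segre}) is a point.

Suppose exactly one index vanishes, say $m_+=0$. Then $n_+=2$, and (\ref{eq:segre}) is the cone over $\PP\sC(U_-)\times\PP^1$, of dimension $m_-+1$. If $m_-=1$, the base is disconnected, so the cone is not Cohen-Macaulay. Suppose $m_-\ge2$. The isotropic subspaces spanned by members of a maximal system of hyperbolic pairs form a subscheme of $\PP\sC(U_-)$ of the same dimension. It is a complete intersection of $m_-$ quadrics in $\PP^{2m_--1}$, so its top cohomology with coefficients in $\co$ is nonzero. Hence $H^{m_--1}(\PP\sC(U_-)\times\PP^1,\co)\ne0$. The cone has depth at most $m_-$, and again is not Cohen-Macaulay.

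Suppose both indices are positive. The cone has components of two kinds, of dimensions $m_-+n_+-1$ and $n_-+m_+-1$. Components of different kinds meet in dimension $m_-+m_+-1$. A Cohen-Macaulay local ring is equidimensional and connected in codimension one \cite{Ha}. This forces $n_\pm-m_\pm=1$, so both $U_\pm$ are hyperbolic planes. In that case the cone is the complete intersection $z_{11}z_{22}=z_{12}z_{21}=0$. This proves (iii).
\end{proof}

\subsection{Gluing the components}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We use the notation of \S\ref{sss:gluing}. For $y\in X(k)$, put $T_y=\Spec(\co_{\RZ,y}/(p,\mathfrak m_y^p))$. Its maximal ideal has nilpotent divided powers, which vanish in degrees at least $p$. So the Dieudonn\'e crystal of the universal $p$-divisible group of \cite{HP} is constant on $T_y$, together with its tensors.

By \cite[Definition 2.3.3 and Proposition 6.2.2]{HP}, the Hodge filtration is the kernel of a unique isotropic line in $(M/pM)\otimes\co_{T_y}$. This gives a morphism $T_y\to\mathcal Q_y$, which is a closed immersion by Grothendieck-Messing theory.

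Let $y\in S_\Lambda$. The proof of \cite[Theorem 6.3.1]{HP} describes the action of the special endomorphisms $p\Lambda^\vee$ on the de Rham bundle over $S_\Lambda$. It factors through $\Omega\otimes\co$, its kernel is $\Phi\mathscr L$, and the subbundle $\mathscr L+\Phi\mathscr L$ annihilates the Hodge filtration. Endomorphisms act by constants on the crystal over $T_y\cap S_\Lambda$. So the restriction of $T_y\to\mathcal Q_y$ to $T_y\cap S_\Lambda$ is $\rho_{\Lambda,y}$. Every function on $T_y$ is pulled back from $\mathcal Q_y$, and therefore $\co_X\subset\mathcal A$.

By Theorem \ref{thm:A} and \S\ref{sss:slices}, outside codimension two $X$ is \'etale locally $\A^a\times\sC(U)$, with $U$ of Witt index at most one. If the index is zero, $X$ is smooth and there is nothing to prove. Otherwise $\sC(U)$ is the cone over two points, over $p+1$ points of a conic, or over the $p^2+1$ points of Proposition \ref{prop:C}(iii). Let $B$ be its coordinate ring and $\widetilde B$ the normalization. In all three cases $B$ contains every homogeneous element of $\widetilde B$ of degree at least $p$.

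On such an \'etale neighborhood, $\nu_*\co_{\widetilde X}/\co_X$ is the constant vector bundle with fiber $\widetilde B/B$ on the singular locus $\A^a\times\{0\}$. At each $k$-point $y$ of this locus, a section of $\mathcal A$ lies in $\co_X+\mathfrak m_y^p\,\nu_*\co_{\widetilde X}$. Its class in the fiber $\widetilde B/B$ is therefore zero. A section of a vector bundle on a reduced variety that vanishes at all $k$-points is zero. So $\mathcal A=\co_X$ outside codimension two.

If $V$ is not hyperbolic, or if $n\le6$, then $X$ is Cohen-Macaulay by Theorem \ref{thm:B}. Regular functions then extend across closed subsets of codimension two, and $\mathcal A=\co_X$ everywhere.
\end{proof}

\end{document}
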